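\documentclass[a4paper]{article}
\usepackage[left=1in,right=1in,top=0.9in,bottom=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Construction}[Th]{Construction}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Not}[Th]{Notation}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Ass}[Th]{Assumption}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KMW}{\mathbf{K}^{MW}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
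\newcommand{\SH}{\operatorname{SH}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{\textsc{Motivic Links of Brieskorn Singularities\\ and Exotic Motivic Spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the punctured cone of a complex Pham--Brieskorn singularity is a sphere in the stable motivic homotopy category if and only if its topological link is an integral homology sphere. In dimension at least three, if two of the exponents equal $2$, the same criterion holds unstably. Over any field and in every dimension $n\geq 3$ we obtain singular normal cones whose complement of the vertex is $\A^1$-equivalent to $\A^n\setminus 0$. Every homotopy sphere of dimension $2n-1$ that bounds a parallelizable manifold is the link of such a cone over $\Q$. This gives motivic spheres that are exotic in the sense of Milnor.
\end{abstract}

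\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Links of singularities and exotic spheres}

Let $f\in\C[x_1,\ldots,x_m]$, $m\geq2$, be weighted homogeneous with an isolated critical point at the origin. Its link $\Sigma_f$ is the intersection of $\{f=0\}$ with the unit sphere, a closed manifold of dimension $2m-3$. Mumford \cite{Mu} proved that a point of a normal surface with simply connected link is smooth. Brieskorn \cite{Br} found that in higher dimensions the link of a singular point can be a topological sphere, and that its differentiable structure can be exotic.

Whether $\Sigma_f$ is a sphere is decided by the Milnor fibration $f:\{f\neq0\}\to\C^\times$. If $\Delta_f$ is the characteristic polynomial of its monodromy, then \cite[\S 8]{Mil}
\begin{equation}\label{MilnorCriterion}
\Sigma_f \text{ is an integral homology sphere}\iff \Delta_f(1)=\pm1 .
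\end{equation}
For a Pham--Brieskorn polynomial $f=x_1^{a_1}+\cdots+x_m^{a_m}$, with all $a_i\geq2$, this can be read off the exponents. Form the graph with vertices $1,\ldots,m$ in which $i\neq j$ are joined when $\gcd(a_i,a_j)>1$. Then $\Sigma_f$ is an integral homology sphere if and only if one of the following holds.
\begin{itemize}
\item[(B1)] The graph has at least two isolated vertices.
\item[(B2)] The graph has an isolated vertex, and a component with an odd number $\geq3$ of vertices in which any two of the exponents have greatest common divisor $2$.
\end{itemize}
For $m\geq 4$ this is \cite[Satz 1]{Br}. For $m=2,3$ it is the classical condition that the exponents be pairwise coprime. Brieskorn also showed that such links exhaust the group $bP_{2n}$ of homotopy $(2n-1)$-spheres bounding parallelizable manifolds, for every $n\geq3$.

\subsection{Motivic spheres}

The link has an algebraic model. For a polynomial $f$ in $m$ variables over a field $k$, with $f(0)=0$, put
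\[
L_f=\{f=0\}\setminus\{0\}\subset\A^m,\qquad D_f=\{f\neq0\}\subset \A^m .
\]
In the weighted homogeneous case $L_f(\C)$ is diffeomorphic to $\Sigma_f\times\R$. We may therefore regard the $\A^1$-homotopy type of $L_f$, in the sense of Morel and Voevodsky \cite{MV}, as the motivic link of the singularity. At a smooth point the corresponding object is $\A^n\setminus0$.

\begin{Def}
A smooth $k$-variety $X$ of dimension $n$ is a \emph{motivic sphere} if it is $\A^1$-equivalent to $\A^n\setminus0$. It is \emph{exotic} if, in addition, it is not isomorphic to $\A^n\setminus 0$. We call $X$ a \emph{stable motivic sphere} if, for some rational base point, its suspension spectrum is isomorphic in $\SH(k)$ to that of $\A^n\setminus0$.
\end{Def}

Choudhury and Roy \cite{CR} proved that in characteristic zero no open subscheme of a smooth affine surface is an exotic motivic sphere. Madhavan Vijayalakshmi \cite{Ma} constructed exotic motivic spheres in every dimension $n\geq4$ over infinite perfect fields; see also \cite{CR} for punctured Koras--Russell threefolds. These varieties arise by removing a point from a smooth affine $\A^1$-contractible variety, of the kind studied in \cite{HKO} and \cite{DF}. A smooth contractible complex affine variety of dimension $n\geq3$ is diffeomorphic to $\R^{2n}$, by the Dimca--Ramanujam theorem (see \cite{Za}). So this construction never gives an exotic differentiable structure.

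Links of singular points were studied in the stable category by Dubouloz, D\'eglise and {\O}stv{\ae}r \cite{DDO}. They developed a motivic version of Mumford's plumbing calculation and applied it to surfaces, including the Du Val singularities. The two lines of work lead to the motivic forms of the questions that Brieskorn answered. To our knowledge both have remained open.

\begin{Prob}\label{problem}
(1) Can the motivic link of a singular point of a normal variety be a motivic sphere? For which Pham--Brieskorn singularities is it one, at least stably?

(2) Can the complex points of a motivic sphere fail to be diffeomorphic to $\C^n\setminus0$?
\end{Prob}

The topological answers do not imply the motivic ones, because complex realization does not detect $\A^1$-equivalences. For instance, a contractible surface of log general type is not $\A^1$-connected.

\subsection{Outline and main results}

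We write $f^+=f-uv$, where $u,v$ are two new variables. Over $\C$ this is the same as adding two squares to $f$.

Section \ref{SecSheaves} recalls Morel's results on $\A^1$-invariant sheaves and sets up a d\'evissage that also applies to sheaves of non-commutative groups. In Section \ref{SecLink} we prove a motivic counterpart of one direction of \eqref{MilnorCriterion}. If $f:D_f\to\Gm$ is a homology equivalence, then $L_f$ is a stable motivic sphere. Under a further hypothesis, which controls the fundamental group, $L_{f^+}$ is a motivic sphere.

Section \ref{SecSeifert} contains the basic computation, for the surfaces $x^p+y^q=t^r$ with $t\neq0$. In Section \ref{SecWeighted} we cut a weighted homogeneous polynomial into strata on which it is a monomial, and so reduce the following theorem to that computation.

\begin{Th}[Corollary \ref{CorWeighted}]\label{introA}
Let $k$ be a perfect field and let $g\in k[z_1,\ldots,z_l]$, $l\geq0$, be weighted homogeneous of degree $d$ for some positive integer weights. Let $p,q\geq2$ be such that $p,q,d$ are pairwise coprime, and put $f=x^p+y^q+g$. If $L_f$ is smooth, then $L_f$ is a stable motivic sphere and
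\[
\{uv=x^p+y^q+g(z)\}\setminus\{0\}\ \simeq_{\A^1}\ \A^{l+3}\setminus 0 .
\]
\end{Th}

The simplest instance is the threefold $\{uv=x^2+y^3\}\setminus\{0\}$. In Section \ref{SecCriterion} we treat the case (B2) and complete the criterion.

\begin{Th}[Motivic Brieskorn criterion, Theorem \ref{Criterion}]\label{introB}
Let $k=\C$ and $f=x_1^{a_1}+\cdots+x_m^{a_m}$, with $m\geq2$ and all $a_i\geq2$. The following are equivalent.
\begin{enumerate}
\item $\Sigma_f$ is an integral homology sphere.
\item $L_f$ is a stable motivic sphere.
\item $L_{f^+}$ is a motivic sphere.
\end{enumerate}
\end{Th}

The two extra variables in (3) cannot be dropped, as the Poincar\'e sphere shows (Example \ref{Poincare}). We do not classify the unstable motivic spheres among Pham--Brieskorn links with fewer than two exponents equal to $2$.

Section \ref{SecExotic} gives the applications to Problem \ref{problem}.

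\begin{Th}[Corollaries \ref{CorMumford} and \ref{CorMilnor}]\label{introC}
Let $n\geq3$.
\begin{enumerate}
\item Over every field there are infinitely many non-isomorphic singular normal cones of dimension $n$ in which the complement of the vertex is a motivic sphere.
\item For every $\Sigma\in bP_{2n}$ there is a motivic sphere $X$ of dimension $n$ over $\Q$ with $X(\C)$ diffeomorphic to $\Sigma\times\R$. If $\Sigma$ is exotic, then $X(\C)$ is homeomorphic but not diffeomorphic to $\C^n\setminus0$.
\end{enumerate}
\end{Th}

\begin{Rem}
Three devices used below have precedents. Asok, Doran and Fasel \cite{ADF} recognize affine quadrics as spheres by collapsing onto a Thom space. Comparing an open part and a divisor separately is the method used for affine modifications in \cite{DPO}. The use of two cyclic covers of coprime degrees in Section \ref{SecCriterion} is familiar from the topology of exotic affine spaces \cite{Za}, and appears motivically in \cite{HKO}.
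\end{Rem}

\section{$\A^1$-invariant sheaves and homology equivalences}\label{SecSheaves}

\begin{Not}
Unless stated otherwise $k$ is a perfect field. Smooth schemes are separated and of finite type over $k$, and sheaves and cohomology refer to the Nisnevich topology on them. We put $T=\A^1/\Gm\simeq S^1\wedge\Gm$, so that $\A^{n}\setminus0\simeq \Gm\wedge T^{\wedge (n-1)}$.

The letter $G$ denotes a strongly $\A^1$-invariant sheaf of groups, that is, one for which $H^0(-,G)$ and $H^1(-,G)$ are $\A^1$-invariant. The letter $M$ denotes a strictly $\A^1$-invariant sheaf of abelian groups, that is, one for which all $H^i(-,M)$ are $\A^1$-invariant. The spaces $BG$ and $K(M,i)$ are then $\A^1$-local.

For a sheaf of sets $W$, let $G^W$ be the sheaf of maps from $W$ to $G$. The contraction $G_{-1}\subset G^{\Gm}$ consists of the maps that send $1$ to $1$, and $G_{-c}$ is its $c$-th iterate.
\end{Not}

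We use the following results from \cite[Chapters 3 and 5--7]{Mo}. See also \cite{Ba}, and \cite{HK} for the presentation lemma needed over finite fields.

\begin{Th}[Morel]\label{Morel}\leavevmode
\begin{enumerate}
\item For a pointed $\A^1$-local space, $\pi_1$ is strongly $\A^1$-invariant and $\pi_i$ is strictly $\A^1$-invariant for $i\geq2$. The cohomology sheaves of an $\A^1$-local complex are strictly $\A^1$-invariant. A double simplicial suspension is $\A^1$-simply connected.
\item A strongly $\A^1$-invariant sheaf of abelian groups is strictly $\A^1$-invariant.
\item Every pointed map $\Gm\to M$ has the form $U\mapsto\Phi([U])$ for a homomorphism $\Phi:\KMW_1\to M$. Every pointed map $\Gm\wedge\Gm\to G$ has the form $(U,V)\mapsto\Phi([U][V])$ for a homomorphism $\Phi:\KMW_2\to G$.
\item For $Z$ smooth, $\widetilde H^i(T^{\wedge c}\wedge Z_+,M)\cong H^{i-c}(Z,M_{-c})$, naturally in $Z$.
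\end{enumerate}
\end{Th}

The second half of (3) expresses the isomorphism $\pi_1^{\A^1}(\A^2\setminus0)\cong\KMW_2$. By (1), the sheaves $G^W$ and $G_{-1}$ are strongly $\A^1$-invariant, since they are the fundamental groups of the $\A^1$-local spaces $\underline{\Map}(W,BG)$ and $\underline{\Map}_*(\Gm,BG)$. The same holds for the equalizer of two homomorphisms $G\rightrightarrows G'$, which is the fundamental group of the homotopy equalizer of $BG\rightrightarrows BG'$. By (4), a split torus has no higher cohomology with coefficients in $M$.

The sections of $\KMW_n$ on a smooth irreducible scheme are the elements of $K^{MW}_n$ of the function field whose residues in codimension one vanish. With $h=1+\langle-1\rangle$, one has \cite[Chapter 3]{Mo}
\[
[U][1-U]=0,\qquad [U][U]=[U][-1],\qquad [U^n]=n_\epsilon[U],\qquad h[-1]=0 .
\]
Here $(2i)_\epsilon=ih$, and $n_\epsilon=n$ when $-1$ is a square. In particular
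\begin{equation}\label{evenpower}
[U^{2i}][U^j]=0\qquad\text{for all } i,j\in\Z .
\end{equation}
Finally, $[U][V]$ has zero residue at any discrete valuation for which $U$ is a unit with reduction $1$.

\begin{Def}
A map $\varphi:X'\to X$ of spaces is a \emph{homology equivalence} if $H^*(X,M)\to H^*(X',M)$ is bijective for all $M$. It is a \emph{$\Z[1/a]$-homology equivalence} if this holds for all $M$ that are sheaves of $\Z[1/a]$-modules. A morphism of smooth schemes is a \emph{strong equivalence} if it is a homology equivalence and $G(X)\to G(X')$ is bijective for all $G$.
\end{Def}

An $\A^1$-equivalence of smooth schemes is a strong equivalence.

\begin{Lemma}\label{products}
If a morphism $\varphi$ of smooth schemes has one of these three properties and $S$ is smooth, then $\varphi\times\id_S$ has the same property.
\end{Lemma}

\begin{proof}
We have $G(X\times S)=G^S(X)$. Similarly $H^*(X\times S,M)$ is the hypercohomology of $X$ with coefficients in $R\underline{\operatorname{Hom}}(\Z(S),M)$. This complex is bounded and $\A^1$-local, so its cohomology sheaves are strictly $\A^1$-invariant. They are $\Z[1/a]$-modules if $M$ is. Now compare the hypercohomology spectral sequences.
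\end{proof}

The next lemma is the standard Whitehead theorem.

\begin{Lemma}\label{Whitehead}
A homology equivalence between $\A^1$-simply connected spaces is an $\A^1$-equivalence. A homology equivalence of pointed spaces induces an isomorphism in $\SH(k)$.
\end{Lemma}

\begin{proof}
A simply connected $\A^1$-local space $W$ is the limit of its Postnikov tower. The stages are principal fibrations whose fibres are spaces $K(M,i)$, by Theorem \ref{Morel}(1). Hence $\Map(-,W)$ inverts homology equivalences, and the first claim follows from the Yoneda lemma. For the second, apply the first to the double suspension.
\end{proof}

Let $X$ be smooth, and let $Z\subset X$ be a smooth closed subscheme of pure codimension $c\geq1$ with a trivialized normal bundle. Put $U=X\setminus Z$. Homotopy purity \cite[\S3, Theorem 2.23]{MV} gives $X/U\simeq T^{\wedge c}\wedge Z_+$. We call a morphism $\varphi:X'\to X$ of smooth schemes \emph{transverse} to $Z$ if the scheme $Z'=\varphi^{-1}(Z)$ is smooth of pure codimension $c$. Purity is natural for such morphisms.

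The fibre of $\Map(X,BG)\to\Map(U,BG)$ over the trivial torsor is
\[
\Map_*(X/U,BG)\simeq\Map_*(S^{c-1}\wedge\Gm^{\wedge c}\wedge Z_+,G).
\]
For $c\geq2$ it is contractible. In that case $G(X)=G(U)$, and a $G$-torsor on $X$ that is trivial on $U$ is trivial. For $c=1$ it is the discrete set $G_{-1}(Z)$, and we get a natural exact sequence of pointed sets
\begin{equation}\label{residue}
1\to G(X)\to G(U)\xrightarrow{\ \partial\ }G_{-1}(Z)\to H^1(X,G)\to H^1(U,G).
\end{equation}
The non-empty fibres of $\partial$ are the cosets of $G(X)$.

\begin{Prop}[D\'evissage]\label{devissage}
Let $\varphi:X'\to X$ be transverse to $Z$, with restrictions $\varphi_Z:Z'\to Z$ and $\varphi_U:U'\to U$.
\begin{enumerate}
\item Suppose that $\varphi_Z$ is a homology equivalence. Then $\varphi$ is one if and only if $\varphi_U$ is one. The same holds for $\Z[1/a]$-homology equivalences.
\item If $\varphi_Z$ and $\varphi_U$ are strong equivalences, so is $\varphi$.
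\item If $(X,Z)=(Z\times\A^1,Z\times0)$, and $\varphi_Z$ and $\varphi$ are strong equivalences, so is $\varphi_U$.
\end{enumerate}
\end{Prop}

\begin{proof}
Part (1) follows from Theorem \ref{Morel}(4) and the five lemma. In (2) and (3) only the sections of $G$ remain to be compared.

In (2) there is nothing to prove for $c\geq2$. For $c=1$, the groups $G(X)$ and $G(X')$ are the kernels of the two maps $\partial$, whose sources and targets are identified by $\varphi^*$.

In (3), the map $H^1(X,G)\to H^1(U,G)$ is injective, as one sees by restricting to $Z\times1$. So $\partial:G(U)\to G_{-1}(Z)$ is onto. Given $\gamma'\in G(U')$, we can therefore find $\gamma\in G(U)$ with $\partial\varphi^*\gamma=\partial\gamma'$. Then $\gamma'$ and $\varphi^*\gamma$ differ by an element of $G(X')=\varphi^*G(X)$, which proves surjectivity. If $\varphi^*\gamma=1$, then $\partial\gamma$ is trivial. So $\gamma\in G(X)$, and hence $\gamma=1$.
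\end{proof}

When $-1$ is a square, the following lemma reduces a question about non-commutative sheaves to the abelian case.

\begin{Lemma}\label{abelianization}
Suppose that $-1$ is a square in $k$. Let $L$ be a smooth scheme with a rational point $x_0$, such that $M_{-1}(L)=M_{-1}(k)$ for all $M$. Then $G_{-1}(L)=G_{-1}(k)$ for all $G$.
\end{Lemma}

\begin{proof}
We first show that $G_{-2}$ is abelian. Let $\phi,\psi$ be sections of $G_{-2}$ over a smooth scheme $S$. Replacing $G$ by $G^S$, we may take $S=\Spec k$. Let $\kappa(U,V,U',V')$ be the commutator of $\phi(U,V)$ and $\psi(U',V')$. It is trivial when any one variable equals $1$. By Theorem \ref{Morel}(3) for the sheaf $G^{\Gm^2}$, it depends on any chosen pair of variables only through their symbol in $\KMW_2$. We apply this to the pairs $(U,U')$, $(V,V')$ and $(U',V')$ in turn:
\[
\kappa(U,V,U,V)=\kappa(U,V,-1,V)=\kappa(U,V,-1,-1)=1 .
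\]
The last step uses $[-1][-1]=[\sqrt{-1}]\,h[-1]=0$. So $\phi$ and $\psi$ commute.

Write $P(G)$ for the statement $G_{-1}(L)=G_{-1}(k)$. It holds for abelian $G$, by Theorem \ref{Morel}(2) and the hypothesis. We claim that $P((G^L)_{-1})$ implies $P(G)$. Two applications of the claim reduce $P(G)$ to the case of the abelian sheaf $(G^{L\times L})_{-2}$, and so prove the lemma.

Let $\delta\in G_{-1}(L)$ be trivial at $x_0$; we must show that $\delta=1$. View $\delta$ as a map $W=\Gm\times L\to G$. The commutator of $\delta(U,x)$ and $\delta(V,x')$ is an element of $G_{-2}(L\times L)$ that is trivial on $x_0\times L$. By $P((G^L)_{-1})$ it is trivial. Thus $\delta$ takes values in its own centralizer $C\subset G$, and therefore in the centre $A$ of $C$.

The sheaf $C$ is the equalizer of the constant homomorphism $G\to G^W$ and its conjugate by $\delta$. Likewise $A$ is the equalizer of two homomorphisms $C\to C^C$. So $A$ is strongly $\A^1$-invariant and abelian. Now $\delta\in A_{-1}(L)=A_{-1}(k)$, and $\delta=1$.
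\end{proof}

\section{From the Milnor fibration to the link}\label{SecLink}

In this section $f$ need not be weighted homogeneous. We only make the following assumption.

\begin{Ass}\label{assumption}
The polynomial $f\in k[x_1,\ldots,x_m]$, $m\geq2$, vanishes at the origin. The scheme $L_f$ is a smooth divisor in $\A^m\setminus0$, and it has a rational point $x_0$.
\end{Ass}

The polynomial $f^+=f-uv$ then satisfies the same assumption, with the rational point $(u,v,x)=(0,0,x_0)$.

\subsection{The stable homotopy type}

\begin{Prop}\label{stable}
Suppose that $f:D_f\to\Gm$ is a homology equivalence. Then $L_f$ is a stable motivic sphere. If $m\geq3$, then also $M_{-1}(L_f)=M_{-1}(k)$ for all $M$.
\end{Prop}

\begin{proof}
Trivialize the normal bundle of $L_f$ by $f$. The inclusions $D_f\subset\A^m\setminus0\subset\A^m$ give a cofibre sequence
\[
T\wedge (L_f)_+\longrightarrow\A^m/D_f\longrightarrow T^{\wedge m}.
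\]
By hypothesis $f:\A^m/D_f\to\A^1/\Gm=T$ is a homology equivalence. By naturality of purity, the composite $T\wedge(L_f)_+\to T$ is induced by $L_f\to\Spec k$, so its fibre in $\SH(k)$ is $T\wedge (L_f,x_0)$. By Lemma \ref{Whitehead} this fibre is also $\Sigma^{-1}T^{\wedge m}$. Hence $(L_f,x_0)$ is stably equivalent to $\Sigma^{-1}T^{\wedge(m-1)}$, that is, to $\A^{m-1}\setminus0$.

For $m\geq3$ the groups $\widetilde H^1(T^{\wedge m},M)$ and $\widetilde H^2(T^{\wedge m},M)$ vanish. So $\widetilde H^1(T,M)=M_{-1}(k)$ maps isomorphically onto $\widetilde H^1(T\wedge(L_f)_+,M)=M_{-1}(L_f)$.
\end{proof}

\begin{Lemma}\label{plus}
If $f:D_f\to\Gm$ is a homology equivalence, or a strong equivalence, then so is $f^+:D_{f^+}\to\Gm$.
\end{Lemma}

\begin{proof}
The morphism $(v,f^+):D_{f^+}\to\A^1\times\Gm$ is transverse to $0\times\Gm$. Over $v\neq0$ it is a trivial bundle with fibre $\A^m$. Over $v=0$ it is $f:\A^1\times D_f\to\Gm$. Apply Proposition \ref{devissage}.
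\end{proof}

\subsection{The collapse map}

\begin{Construction}\label{collapse}
Let $X=L_{f^+}=\{uv=f(x)\}\setminus\{0\}$. Let $\ell\subset X$ be the punctured $v$-axis and put $Y=X\setminus\ell$. The functions $(v,x)$ identify the open set $\{v\neq0\}$ of $X$ with $\Gm\times\A^m$, and $\ell$ with $\Gm\times0$. Thus $X/Y\simeq(\Gm)_+\wedge T^{\wedge m}$. We define $\operatorname{col}$ as the composite
\[
X\longrightarrow X/Y\simeq(\Gm)_+\wedge T^{\wedge m}\longrightarrow\Gm\wedge T^{\wedge m}\simeq\A^{m+1}\setminus0 .
\]
The open set $U=\{u\neq0\}\cong\Gm\times\A^m$ lies in $Y$. Its complement in $Y$ is the smooth divisor $\A^1\times L_f$, whose normal bundle we trivialize by $u$. We also use the slice
\[
j:\A^m\to X,\qquad j(x)=(f(x),1,x).
\]
It maps $\A^m\setminus0$ into $Y$, and $u\circ j=f$.
\end{Construction}

\begin{Prop}\label{colhomology}
If $f:D_f\to\Gm$ is a homology equivalence, then so is $\operatorname{col}$.
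\end{Prop}

\begin{proof}
The morphism $j:\A^m\setminus0\to Y$ is transverse to $\A^1\times L_f$. Over this divisor it is the $\A^1$-equivalence $L_f\to\A^1\times L_f$. Over the complement it is a morphism $D_f\to U$ whose composite with the $\A^1$-equivalence $u:U\to\Gm$ is $f$. By Proposition \ref{devissage}, $j:\A^m\setminus0\to Y$ is a homology equivalence.

The map $\A^m/(\A^m\setminus0)\to X/Y$ induced by $j$ is the inclusion of $T^{\wedge m}$ at $v=1$. Passing to cofibres gives a cofibre sequence
\[
Y/j(\A^m\setminus0)\longrightarrow X/j(\A^m)\longrightarrow\Gm\wedge T^{\wedge m}.
\]
The first term has no reduced cohomology with coefficients in any $M$. The map $X\to X/j(\A^m)$ is an $\A^1$-equivalence, because $\A^m$ is $\A^1$-contractible. The claim follows.
\end{proof}

\subsection{The unstable homotopy type}

\begin{Th}\label{recognition}
Let $f$ satisfy Assumption \ref{assumption} and one of the following conditions.
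\begin{enumerate}
\item[(a)] The map $f:D_f\to\Gm$ is a strong equivalence.
\item[(b)] The map $f:D_f\to\Gm$ is a homology equivalence, $m\geq3$, and $-1$ is a square in $k$.
\end{enumerate}
Then $\operatorname{col}:L_{f^+}\to\A^{m+1}\setminus0$ is an $\A^1$-equivalence.
\end{Th}

\begin{proof}
The target is $\A^1$-simply connected, since $m\geq2$. By Proposition \ref{colhomology} and Lemma \ref{Whitehead}, it suffices to show that $X=L_{f^+}$ is $\A^1$-simply connected.

\emph{Connectedness.} Let $(u,v,x)$ be a point of $X$ over a field extension of $k$. Suppose that $u\neq0$. The level set of $u$ through the point is an affine space, and it contains $(u,0,x_0)$. The latter lies on the line $\A^1\times0\times x_0\subset X$, which passes through $(0,0,x_0)$. The case $v\neq0$ is symmetric. If $u=v=0$, then $x$ is a point of $L_f$, and the line $\A^1\times0\times x$ leads to the first case. So $X$ is $\A^1$-chain connected, and hence $\A^1$-connected \cite[Proposition 2.2.7]{AM}.

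\emph{Torsors.} We show that every $G$-torsor $\xi$ on $X$ is trivial. The inclusion $\Gm\times0\times x_0\subset U$ is an $\A^1$-equivalence, and it extends to a morphism $\A^1\to X$. Hence $\xi|_U$ is trivial. By \eqref{residue}, $\xi|_Y$ is the image of an element
\[
\delta\in G_{-1}(\A^1\times L_f)=G_{-1}(L_f).
\]
We claim that $\delta$ comes from $G_{-1}(k)$. In case (b) this follows from Proposition \ref{stable} and Lemma \ref{abelianization}. In case (a), use \eqref{residue} for the divisor $L_f\subset\A^m\setminus0$. The image of $\delta$ in $H^1(\A^m\setminus0,G)$ is $j^*\xi$, which extends to $\A^m$ and is therefore trivial. So $\delta=\partial\gamma$ for some $\gamma\in G(D_f)$. By (a) we have $\gamma=f^*\gamma_0$ with $\gamma_0\in G(\Gm)$, and $\delta$ is the pullback of $\partial\gamma_0\in G_{-1}(k)$. This proves the claim.

Now apply the naturality of \eqref{residue} to $u:Y\to\A^1$, which is transverse to $0$. It shows that $\xi|_Y$ is pulled back from $\A^1$, so $\xi|_Y$ is trivial. Since $\ell$ has codimension $m\geq2$, the torsor $\xi$ is trivial.

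Finally take $G=\pi_1^{\A^1}(X)$. The first Postnikov map $X\to BG$ induces an isomorphism on $\pi_1^{\A^1}$, and we have just seen that it is null-homotopic. So $G$ is trivial.
\end{proof}

\section{The case of a Seifert surface}\label{SecSeifert}

Let $p,q,r$ be pairwise coprime positive integers, and put
\[
N=N_{p,q,r}=\{(x,y,t)\in\A^2\times\Gm:\ x^p+y^q=t^r\}.
\]
Over $\C$ this is, up to homotopy, a Seifert homology sphere with one fibre removed. For $r=1$ it is $D_{x^p+y^q}$, the complement of a torus knot. We shall show that $t:N\to\Gm$ is a strong equivalence.

We begin with a Euclidean algorithm. For $\phi\in G(\Gm)$ and $n\in\Z$, write $\phi^{(n)}(s)=\phi(s^n)$.

\begin{Lemma}\label{Euclid}
Let $p,q$ be coprime integers, of any sign. Then $\phi\mapsto(\phi^{(q)},\phi^{(p)})$ is a bijection
\[
G(\Gm)\longrightarrow\{(\phi_0,\phi_1)\in G(\Gm)^2:\ \phi_0^{(p)}=\phi_1^{(q)}\}.
\]
Moreover, every element of $M(\Gm)$ has the form $\phi_0^{(p)}-\phi_1^{(q)}$.
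\end{Lemma}

\begin{proof}
A pair in the target has $\phi_0(1)=\phi_1(1)$. After multiplying by a constant, we may therefore restrict both assertions to sections that send $1$ to $1$. For such a section $\phi$, the map $(U,V)\mapsto\phi(UV)^{-1}\phi(U)\phi(V)$ factors through $\Gm\wedge\Gm$. Theorem \ref{Morel}(3) and \eqref{evenpower} give
\begin{equation}\label{addition}
\phi^{(2i+j)}=\phi^{(2i)}\phi^{(j)}\qquad\text{for all }i,j\in\Z .
\end{equation}

We use induction on $|p|+|q|$. If $p=\pm1$, then the operation $\phi\mapsto\phi^{(p)}$ is an involution and both assertions are clear. The same holds if $q=\pm1$. Otherwise we may assume by symmetry that $|q|>|p|\geq2$. Choose $e=\pm1$ so that $q'=q-2ep$ satisfies $|q'|<|q|$. Consider the bijection of pairs
\[
(\phi_0,\phi_1)\longmapsto(\psi,\phi_1),\qquad \psi=\bigl(\phi_1^{(2e)}\bigr)^{-1}\phi_0 .
\]
By \eqref{addition}, the equation $\phi_0^{(p)}=\phi_1^{(q)}$ is equivalent to $\psi^{(p)}=\phi_1^{(q')}$. The pair $(\phi^{(q)},\phi^{(p)})$ is sent to $(\phi^{(q')},\phi^{(p)})$. In the abelian case we also have $\psi^{(p)}-\phi_1^{(q')}=\phi_0^{(p)}-\phi_1^{(q)}$. So both assertions follow from those for $(p,q')$.
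\end{proof}

\begin{Construction}\label{charts}
Give $x,y,t$ the weights $qr,pr,pq$. The Laurent monomials of weight $0$ form a free abelian group on
\[
a=x^pt^{-r},\qquad b=y^qt^{-r}.
\]
Choose a monomial $s=x^\alpha y^\beta t^\nu$ of weight $1$. Then $\gcd(\alpha,p)=\gcd(\beta,q)=1$, and $s,a,b$ form a basis of the group of all Laurent monomials. The surface $N$ is defined by $a+b=1$. It is covered by $N_0=\{y\neq0\}$ and $N_1=\{x\neq0\}$, whose intersection is
\[
N^\circ=\{(s,a,b)\in\Gm^3:\ a+b=1\}.
\]
We view $N^\circ$ as an open subset of each of the tori $T_0=\Spec k[s^{\pm1},a^{\pm1}]$ and $T_1=\Spec k[s^{\pm1},b^{\pm1}]$. Gluing these along $N^\circ$ gives $\Gm\times\A^1$.

The exponent of $x$ in $s^ia^jb^l$ is $i\alpha+jp$. Let $B_0\supset T_0$ be the spectrum of the algebra spanned by the monomials $s^ia^j$ with $i\alpha+jp\geq0$. Then $B_0\cong\A^1\times\Gm$, and the coordinate on the second factor is $\tau_0=s^pa^{-\alpha}$. The open set $\{y\neq0\}$ of $\A^2\times\Gm$ is $B_0\times\Gm$, with last coordinate $b$. Therefore $N_0=B_0\setminus\{a=1\}$. Since $a$ vanishes on $B_0\setminus T_0$, we obtain
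\[
B_0=N_0\cup T_0,\qquad N_0\cap T_0=N^\circ .
\]
In the same way we define $B_1=N_1\cup T_1\cong\A^1\times\Gm$, with $\tau_1=s^qb^{-\beta}$. In particular $N$ is smooth in every characteristic.

The monomial $t\tau_0^{-q}$ has weight $0$ and does not involve $x$, so it is a power of $b$. Likewise $t\tau_1^{-p}$ is a power of $a$.
\end{Construction}

\begin{Th}\label{Seifert}
The morphism $t:N_{p,q,r}\to\Gm$ is a strong equivalence.
\end{Th}

\begin{proof}
By \eqref{residue}, the sections of $G$ over each of the surfaces $N$, $N_i$, $T_i$ and $B_i$ inject into $G(N^\circ)$. We regard $G(\Gm)$ as the group of sections that depend on $s$ alone. Let $R_0\subset G(T_0)$ be the group of sections that are trivial on $\{a=1\}$, and let $R_1\subset G(T_1)$ be the group of those trivial on $\{b=1\}$. Then $G(T_i)=R_i\rtimes G(\Gm)$.

\textbf{Step 1: the Steinberg relation.} Let $\Psi(s,a,b)\in G(\Gm^3)$. The section
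\[
\Psi(s,a,b)^{-1}\,\Psi(s,a,1)\,\Psi(s,1,1)^{-1}\,\Psi(s,1,b)
\]
is trivial for $a=1$ and for $b=1$. By Theorem \ref{Morel}(3) for the sheaf $G^{\Gm}$, it is the image of $[a][b]$ under a homomorphism. Hence
\begin{equation}\label{Steinberg}
\Psi(s,a,b)=\Psi(s,a,1)\,\Psi(s,1,1)^{-1}\,\Psi(s,1,b)\qquad\text{on }N^\circ .
\end{equation}
Taking $\Psi=h_1h_0$ with $h_i\in R_i$ shows that $R_0$ and $R_1$ commute in $G(N^\circ)$.

\textbf{Step 2: sections over $N^\circ$.} By Step 1, multiplication is a homomorphism
\[
(R_0\times R_1)\rtimes G(\Gm)\longrightarrow G(N^\circ),\qquad (h_0,h_1,c)\longmapsto h_0h_1c .
\]
We show that it is bijective. An element $\gamma\in G(N^\circ)$ is the gluing datum of a torsor on $T_0\cup T_1=\Gm\times\A^1$. This torsor is trivial on $\{a=1\}\subset T_0$, so it is trivial by $\A^1$-invariance. Thus $\gamma\in G(T_0)G(T_1)$, which proves surjectivity. If $h_0h_1c=1$, then $h_0$ and $(h_1c)^{-1}$ glue to a section on $\Gm\times\A^1$, which must be independent of $a$. So $h_0=1$, and then $h_1=c=1$.

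Put $\rho_i(h_0h_1c)=h_ic$. We have shown that
\begin{equation}\label{fibreproduct}
(\rho_0,\rho_1):G(N^\circ)\xrightarrow{\ \sim\ }G(T_0)\times_{G(\Gm)}G(T_1),
\end{equation}
where the maps to $G(\Gm)$ set $a=1$ and $b=1$ respectively. By \eqref{Steinberg}, the restriction of $\Psi\in G(\Gm^3)$ corresponds to the pair $(\Psi(s,a,1),\Psi(s,1,b))$.

\textbf{Step 3: sections over $N$.} Every $h_1\in R_1$ extends to $N_0$. Indeed, by Theorem \ref{Morel}(3) we can write
\[
h_1(s,b)=h_1(1,b)\,\Phi([b][s]).
\]
The function $b$ is a unit on $N_0$, and it equals $1$ on the divisor $N_0\setminus N^\circ$. So the first factor extends, and $[b][s]$ has no residue along that divisor. By symmetry every element of $R_0$ extends to $N_1$.

It follows that $\gamma\in G(N^\circ)$ extends to $N_i$ if and only if $\rho_i\gamma$ extends to $B_i=N_i\cup T_i$. This means that $\rho_i\gamma=\phi_i(\tau_i)$ for a unique $\phi_i\in G(\Gm)$. We have $\tau_0=s^p$ on $\{a=1\}$ and $\tau_1=s^q$ on $\{b=1\}$. So \eqref{fibreproduct} restricts to
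\[
G(N)\cong\{(\phi_0,\phi_1):\ \phi_0^{(p)}=\phi_1^{(q)}\}.
\]
For $\phi\in G(\Gm)$, take $\Psi=\phi(t)$. The end of Construction \ref{charts} gives $\Psi(s,a,1)=\phi(\tau_0^q)$ and $\Psi(s,1,b)=\phi(\tau_1^p)$. So $t^*:G(\Gm)\to G(N)$ is the bijection of Lemma \ref{Euclid}.

\textbf{Step 4: higher cohomology.} It remains to show that $H^n(N,M)=0$ for $n>0$. The schemes $T_i$, $B_i$ and $\Gm\times\A^1$ have no higher cohomology. By Mayer--Vietoris, neither has $N^\circ$. The complement $N\setminus N^\circ$ is the disjoint union of the two curves $B_i\setminus T_i$. By excision, the cohomology of $N$ with supports in $B_i\setminus T_i$ is $M(T_i)/M(B_i)$, placed in degree $1$. Hence $H^n(N,M)=0$ for $n\geq2$, and $H^1(N,M)$ is the cokernel of the boundary map
\[
M(N^\circ)\longrightarrow M(T_0)/M(B_0)\oplus M(T_1)/M(B_1).
\]
By the first paragraph of Step 3, this map is induced by $(\rho_0,\rho_1)$. Let $(\gamma_0,\gamma_1)\in M(T_0)\oplus M(T_1)$. The second part of Lemma \ref{Euclid} lets us change each $\gamma_i$ by an element $\phi_i(\tau_i)\in M(B_i)$, so that the two have the same image in $M(\Gm)$. By \eqref{fibreproduct} the new pair comes from $M(N^\circ)$. The cokernel is therefore zero.
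\end{proof}

\begin{Cor}\label{complement}
The morphism
\[
(\A^2\times\Gm)\setminus N_{p,q,r}\longrightarrow\Gm\times\Gm,\qquad (x,y,t)\longmapsto(t,\ x^p+y^q-t^r)
\]
is a strong equivalence.
\end{Cor}

\begin{proof}
The same formula defines an $\A^1$-equivalence $\A^2\times\Gm\to\Gm\times\A^1$. It is transverse to $\Gm\times0$, with preimage $N$. Apply Proposition \ref{devissage}(3) and Theorem \ref{Seifert}.
\end{proof}

\section{The weighted homogeneous case}\label{SecWeighted}

We now replace the monomial $t^r$ by an arbitrary weighted homogeneous polynomial. No condition on its singularities is needed for the next two statements.

\begin{Lemma}\label{strata}
Let $g\in k[z_1,\ldots,z_l]$ be weighted homogeneous of degree $d\geq1$ for positive integer weights. There is a chain of open sets $\emptyset=W_0\subset W_1\subset\cdots\subset W_e=\A^l$ such that each reduced stratum $E=W_i\setminus W_{i-1}$ is smooth and irreducible with trivial normal bundle, and is of one of the following two types.
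\begin{enumerate}
\item[(I)] The polynomial $g$ vanishes on $E$.
\item[(II)] There is an isomorphism $E\cong\Gm\times S$ under which $g=c\,t^r$. Here $t$ is the coordinate on $\Gm$, $c$ is a unit on $S$, and $r$ is a positive divisor of $d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Gm$ act with the given weights. By noetherian induction, it suffices to find an invariant open subset $E$ of the required kind in any non-empty reduced invariant closed subset $Z$. Choose a generic point of $Z$. It lies in one of the coordinate tori $O$, defined by the vanishing of some coordinates and the non-vanishing of the others. If $O$ is the origin, take $E=O$.

Otherwise let $w$ be the greatest common divisor of the weights of the coordinates on $O$. A monomial change of variables gives $O\cong\Gm\times O'$, where $\lambda\in\Gm$ acts by $\lambda^w$ on the first factor and trivially on the second. Then $Z\cap O=\Gm\times Z'$. Either $g|_O=0$, or $w$ divides $d$ and $g|_O=c\,t^{d/w}$ for a function $c$ on $O'$.

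Take a small irreducible open subset $S\subset Z'$ such that $E=\Gm\times S$ contains the chosen point and is open in $Z$. Since $k$ is perfect, we can shrink $S$ until it is smooth with trivial normal bundle in $O'$, and $c$ is zero or invertible on it. The normal bundle of $E$ in $\A^l$ is then trivial as well.
\end{proof}

\begin{Th}\label{weighted}
Let $g$ be as in Lemma \ref{strata}, let $p,q\geq1$ be such that $p,q,d$ are pairwise coprime, and put $f=x^p+y^q+g(z)$. Then $f:D_f\to\Gm$ is a strong equivalence.
\end{Th}

\begin{proof}
It is enough to prove this for $\varphi=(z,f):D_f\to\A^l\times\Gm$. Both sides are smooth over $\A^l$, so $\varphi$ is transverse to $E\times\Gm$ for every stratum $E$. By Proposition \ref{devissage}(2) and induction along the chain $W_i$, it suffices to treat the restriction $\varphi_E$ of $\varphi$ over a single stratum.

If $E$ has type (I), then $\varphi_E$ is the product of $\id_E$ with $N_{p,q,1}\to\Gm$. It is a strong equivalence by Theorem \ref{Seifert} and Lemma \ref{products}.

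Let $E$ have type (II), and put $c'=-c$. Since $r$ is prime to $pq$, there are integers $i,j$ with $ipq=1+jr$. The substitution
\[
x=c'^{\,iq}x_1,\qquad y=c'^{\,ip}y_1,\qquad t=c'^{\,j}t_1
\]
gives $f=c'^{\,ipq}(x_1^p+y_1^q-t_1^r)$. So, up to isomorphisms of its source and target, $\varphi_E$ is the product of $\id_S$ with the morphism of Corollary \ref{complement}. We conclude again by Lemma \ref{products}.
\end{proof}

Write $f^{[j]}=f-u_1v_1-\cdots-u_jv_j$, so that $f^{[1]}=f^+$.

\begin{Cor}\label{CorWeighted}
In Theorem \ref{weighted}, suppose that $L_f$ is smooth. Then $L_f$ is a stable motivic sphere, and $L_{f^{[j]}}$ is a motivic sphere for every $j\geq1$.
\end{Cor}

\begin{proof}
One of $p,q$ is odd, say $q$. Then $(1,-1,0,\ldots,0)$ is a rational point of $L_f$, so Assumption \ref{assumption} holds. Apply Proposition \ref{stable}, Lemma \ref{plus} and Theorem \ref{recognition}(a).
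\end{proof}

\section{The motivic Brieskorn criterion}\label{SecCriterion}

In this section $k=\C$. Theorem \ref{weighted} covers the polynomials that satisfy (B1). We reduce (B2) to (B1) by lowering exponents, at the cost of inverting some primes.

\begin{Lemma}\label{roots}
Let $g(z)$ be weighted homogeneous of degree $d$ for positive integer weights. Let $a,b\geq1$, with $a$ prime to $d/\gcd(b,d)$. Then
\[
D_{y^{ab}+g}\longrightarrow D_{y^b+g},\qquad (y,z)\longmapsto(y^a,z)
\]
is a $\Z[1/a]$-homology equivalence.
\end{Lemma}

\begin{proof}
By Theorem \ref{Morel}(3), the $a$-th power map of $\Gm$ acts on $M(\Gm)=M(k)\oplus M_{-1}(k)$ as the identity on the first summand and as $a_\epsilon=a$ on the second. So it is a $\Z[1/a]$-homology equivalence, and so is its product with any smooth scheme.

By Proposition \ref{devissage}(1) we may work over one stratum $E$ of Lemma \ref{strata}. Over a stratum of type (I), our map is the product of $\id_E$ with the $a$-th power map.

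Let $E=\Gm\times S$ have type (II), and put $Z_n=\{y^n+ct^r=0\}\subset\A^1\times E$. The self-map $y\mapsto y^a$ of $\A^1\times E$ is an $\A^1$-equivalence. It is \'etale over $Z_b$, and the preimage of $Z_b$ is $Z_{ab}$. By Proposition \ref{devissage}(1) again, it suffices to treat $Z_{ab}\to Z_b$.

Write $b=eb'$ and $r=er'$, where $e=\gcd(b,r)$. Since $r$ divides $d$, the integer $r'$ divides $d/\gcd(b,d)$, and so it is prime to $a$. Complete $w=y^{b'}t^{-r'}$ to a basis $w,\sigma$ of the Laurent monomials in $y,t$, in such a way that $y=\sigma^{r'}w^i$ for some $i$. Then $Z_b=S'\times\Gm$, where $S'$ is the \'etale cover $w^e=-c$ of $S$ and $\sigma$ is the coordinate on $\Gm$.

The cover $Z_{ab}$ is obtained by extracting an $a$-th root of $y$. Choose $r''$ with $r'r''\equiv1\pmod a$. The same cover is obtained from $y^{r''}$, and hence from $\sigma w^{ir''}$. The latter is another coordinate on the factor $\Gm$. So $Z_{ab}\to Z_b$ is isomorphic to the product of $\id_{S'}$ with the $a$-th power map.
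\end{proof}

\begin{Prop}\label{B2}
If a Pham--Brieskorn polynomial $f$ satisfies \textup{(B1)} or \textup{(B2)}, then $f:D_f\to\Gm$ is a homology equivalence.
\end{Prop}

\begin{proof}
A Pham--Brieskorn polynomial is weighted homogeneous of degree the least common multiple of its exponents. So (B1) is a case of Theorem \ref{weighted}. In case (B2) we can write
\[
f=x^p+y_1^{2c_1}+\cdots+y_{2j+1}^{2c_{2j+1}}+g(z),\qquad j\geq1 .
\]
Here the $c_i$ are pairwise coprime, and $g$ is a possibly empty Pham--Brieskorn sum, of degree $d$. With $c=\prod c_i$, the integers $p$, $2c$ and $d$ are pairwise coprime.

First apply Lemma \ref{roots} to the variable $x$, with $(a,b)=(p,1)$. The polynomial on the target is linear in $x$, so its non-vanishing locus is the product of $\Gm$ with an affine space. Therefore $f:D_f\to\Gm$ is a $\Z[1/p]$-homology equivalence.

Next apply the lemma to $y_1,\ldots,y_{2j+1}$ in turn, with $(a,b)=(c_i,2)$. At each step the least common multiple of the other exponents is even, and half of it is prime to $c_i$. We obtain a $\Z[1/c]$-homology equivalence $D_f\to D_{f_0}$ over $\Gm$, where
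\[
f_0=x^p+y_1^2+\cdots+y_{2j+1}^2+g(z).
\]
After a linear change of variables, $f_0=(x^p+y_1^2+g)^{[j]}$. By Theorem \ref{weighted} and Lemma \ref{plus}, $D_{f_0}\to\Gm$ is a homology equivalence. So $f:D_f\to\Gm$ is also a $\Z[1/c]$-homology equivalence.

On a noetherian scheme, cohomology commutes with filtered colimits. So $M[1/n]$ is strictly $\A^1$-invariant and $H^*(-,M[1/n])=H^*(-,M)[1/n]$. The kernel and cokernel of $H^*(\Gm,M)\to H^*(D_f,M)$ thus vanish after inverting $p$, and also after inverting $c$. As $p$ and $c$ are coprime, they are zero.
\end{proof}

\begin{Th}[Motivic Brieskorn criterion]\label{Criterion}
Let $f=x_1^{a_1}+\cdots+x_m^{a_m}$ over $\C$, with $m\geq2$ and all $a_i\geq2$. The following are equivalent.
\begin{enumerate}
\item $\Sigma_f$ is an integral homology sphere.
\item $L_f$ is a stable motivic sphere.
\item $L_{f^+}$ is a motivic sphere.
\end{enumerate}
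\end{Th}

\begin{proof}
Assume (1), so that (B1) or (B2) holds. Propositions \ref{B2} and \ref{stable} give (2). In case (B1), statement (3) is Corollary \ref{CorWeighted}. In case (B2) we have $m\geq4$, and (3) follows from Proposition \ref{B2} and Theorem \ref{recognition}(b).

If (2) holds, complex realization shows that $\Sigma_f$ is stably equivalent to $S^{2m-3}$, which gives (1). If (3) holds, then $\Sigma_{f^+}$ is a homotopy sphere, so $\Delta_{f^+}(1)=\pm1$. The roots of $\Delta_f$ are the products $\zeta_1\cdots\zeta_m$ with $\zeta_i^{a_i}=1$ and $\zeta_i\neq1$ \cite[Theorem 9.1]{Mil}. Adding two squares leaves these products unchanged. So $\Delta_f=\Delta_{f^+}$, and (1) follows from \eqref{MilnorCriterion}.
\end{proof}

\begin{Ex}\label{Poincare}
For $f=x^2+y^3+z^5$ the surface $L_f$ is a stable motivic sphere; compare the Du Val computations in \cite{DDO}. It is not a motivic sphere, because $\Sigma_f$ is the Poincar\'e sphere and is not simply connected. The fourfold $L_{f^+}$ is a motivic sphere, and its link is a generator of the group of homotopy $7$-spheres.
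\end{Ex}

\section{Exotic motivic spheres}\label{SecExotic}

We return to Problem \ref{problem}. By a cone we mean the spectrum of a finitely generated non-negatively graded $k$-algebra whose part of degree zero is $k$.

\begin{Cor}\label{CorMumford}
Let $k$ be any field and let $n\geq3$. Let $a_1,\ldots,a_{n-1}\geq2$ be pairwise coprime. Then
\[
Z=\{uv=x_1^{a_1}+\cdots+x_{n-1}^{a_{n-1}}\}\subset\A^{n+1}
\]
is a normal cone with a singular vertex, and $Z\setminus\{0\}$ is an exotic motivic sphere. It is not the complement of a point in any smooth affine variety. As the exponents vary, infinitely many isomorphism classes occur.
\end{Cor}

\begin{proof}
Put $f=\sum x_i^{a_i}$. At most one exponent is divisible by the characteristic. So at a singular point of $\{f=0\}$ all coordinates but one vanish, and then the last one vanishes too. Thus $L_f$ is smooth. Corollary \ref{CorWeighted} shows that $Z\setminus\{0\}$ is a motivic sphere over the prime field, and $\A^1$-equivalences are preserved by base change.

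The hypersurface $Z$ is singular exactly at the origin, so it is normal and $Z=\Spec\Gamma(Z\setminus\{0\},\mathcal O)$. If $Z\setminus\{0\}$ were a punctured smooth affine variety, such as $\A^n\setminus0$, this spectrum would be smooth. Finally, the singular subscheme of $Z$, defined by the Jacobian ideal, has finite length at least $\prod(a_i-1)$. This length is an invariant of $Z\setminus\{0\}$, and it is unbounded.
\end{proof}

\begin{Rem}
Over $\C$ the bound $n\geq3$ is sharp. If a punctured normal cone of dimension $2$ is a motivic sphere, then its link is simply connected, and the vertex is smooth by Mumford's theorem.
\end{Rem}

\begin{Cor}\label{CorMilnor}
Let $n\geq3$ and $\Sigma\in bP_{2n}$. There is a motivic sphere $X$ of dimension $n$ over $\Q$ such that $X(\C)$ is diffeomorphic to $\Sigma\times\R$. The manifold $X(\C)$ is homeomorphic to $\C^n\setminus0$. It is diffeomorphic to $\C^n\setminus0$ only if $\Sigma$ is the standard sphere.
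\end{Cor}

\begin{proof}
We take $X=L_F$, where
\[
F=\begin{cases}
(x^2+y^3+z^{6i-1})^{[j]}, & n=2j+2,\quad i\geq1,\\
(x^2+y^q)^{[j]}, & n=2j+1,\quad q\in\{3,7\}.
\end{cases}
\]
In both cases $j\geq1$, so $X$ is a motivic sphere of dimension $n$ over $\Q$ by Corollary \ref{CorWeighted}. Over $\C$, the polynomial $F$ is linearly equivalent to the Pham--Brieskorn polynomial with exponents $(2,\ldots,2,3,6i-1)$ or $(2,\ldots,2,q)$. Moreover $X(\C)\cong\Sigma_F\times\R$.

Brieskorn \cite{Br} identified these links. For even $n$, the link is $\pm i$ times the Milnor generator of the cyclic group $bP_{2n}$. For odd $n$, it is the Kervaire sphere when $q=3$ and the standard sphere when $q=7$, and $bP_{2n}$ has no other elements \cite{KM}. So every $\Sigma$ occurs.

By Smale's theorems \cite{Sm}, $\Sigma$ is homeomorphic to $S^{2n-1}$. Suppose that $\Sigma\times\R$ is diffeomorphic to $\C^n\setminus0$. Then the region between $\Sigma\times0$ and a large round sphere is a simply connected $h$-cobordism of dimension $2n\geq6$. So $\Sigma$ is diffeomorphic to $S^{2n-1}$.
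\end{proof}

In particular, the $28$ fourfolds
\[
\{uv=x^2+y^3+z^{6i-1}\}\setminus\{0\},\qquad i=1,\ldots,28,
\]
whose links are the $28$ oriented differentiable structures on $S^7$, are all $\A^1$-equivalent to $\A^4\setminus0$ over every field.

\end{document}
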